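\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\par\smallskip\noindent\emph{Proof of Claim:}}{\hfill$\diamond$\par\smallskip}

\def\C{\mathcal C}
\def\M{\overline{\mathcal M}}
\def\G{\mathcal G}
\def\O{\mathcal O}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\vv{\mathfrak v}
\def\ww{\mathfrak w}
\def\ccm{\operatorname{CCM}}
\def\dcl{\operatorname{dcl}}
\def\acl{\operatorname{acl}}
\def\tp{\operatorname{tp}}
\def\aut{\operatorname{Aut}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
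\def\Sp{\operatorname{Sp}}
\def\PSp{\operatorname{PSp}}
\def\Lie{\operatorname{Lie}}
\def\aff{{\operatorname{aff}}}
\def\ant{{\operatorname{ant}}}

\title[Principal bundles and the inverse Galois problem]{Principal meromorphic bundles\\ and the inverse Galois problem\\ for compact complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moosa and Pillay showed that a principal meromorphic $G$-bundle over a base of algebraic dimension zero has no horizontal subvarieties exactly when it has no proper sub-bundles. The range of validity of this criterion is determined: it holds over every base if the abelianised unipotent radical of $G$ is multiplicity-free, and otherwise it fails in every positive algebraic dimension. The inverse Galois problem for the theory $\ccm$ is also solved: every algebraic group is a binding group, including groups that vary in moduli. K\"ahler-type witnesses are found for all complex algebraic groups and all linear groups, and are shown not to exist for the generic abelian variety of dimension at least two.
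\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
This paper takes place in the meromorphic category of Moosa and Pillay~\cite{mp}. Its objects are dense Zariski open subsets of reduced and irreducible compact complex spaces, and its maps are required to extend meromorphically to the compactifications. We write $\CC(X)$ for the field of meromorphic functions on the compactification of $X$, and $a(X)$ for the transcendence degree of that field. The associated first order theory is $\ccm$, and $\C$ denotes the extension of the complex field in a saturated model. An algebraic group over $\C$ is thus the generic member of a family of complex algebraic groups. It is a \emph{$\ccm$-Galois group} if it is definably isomorphic to the binding group of a $\C$-internal type.

Let $G$ be a complex algebraic group, not necessarily connected, and $f:X\to Y$ a principal meromorphic $G$-bundle. Call a Zariski closed subset of $X$ \emph{horizontal} if it dominates $Y$, and consider two conditions.
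\begin{itemize}
\item[(i)] $X$ has no proper horizontal subset.
\item[(ii)] $f$ has no principal meromorphic sub-bundle whose group is a proper complex algebraic subgroup of $G$.
\end{itemize}
Clearly (i) implies (ii). Theorem~1.1 of~\cite{mp} is that the converse holds when $a(Y)=0$. Its authors point out that over other bases their method leads to a different condition, involving subgroups that move over finite covers of $Y$. This leaves open when the criterion holds as it stands.

It also leaves open for which $G$ there are bundles satisfying~(i). That is a case of the inverse Galois problem for $\ccm$, posed by Jaoui, Jimenez and Pillay~\cite[Problem~4.12]{jjp}. The $\ccm$-Galois groups previously exhibited, as far as we know, are $\PGL_2$ in~\cite{jjp} and, in~\cite[\S5]{mp}, the multiplicative group, the simple complex abelian varieties, and some unidentified subgroups of $\PGL_{2n}$.

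We prove three results.

\medskip

(1) We find exactly when the hypothesis $a(Y)=0$ can be dropped. Let $L$ be the largest linear quotient of $G^0$ and $U$ its unipotent radical. Say that $G$ is \emph{multiplicity-free} if $U/[U,U]$ is a sum of pairwise nonisomorphic irreducible representations of $L/U$. Reductive groups, their parabolic subgroups, semiabelian varieties and $\mathbb G_a$ are multiplicity-free, while $\mathbb G_a^2$ is not.

\begin{theorem}\label{thmA}
Let $G$ be a complex algebraic group.
\begin{itemize}
\item[(a)] A principal meromorphic $G$-bundle $X\to Y$ satisfies \textup{(i)} if and only if $a(X)=a(Y)$.
\item[(b)] If $G$ is multiplicity-free then \textup{(i)} and \textup{(ii)} are equivalent, whatever the base.
\item[(c)] If $G$ is not multiplicity-free then for every $k\geq1$ there is a K\"ahler-type principal meromorphic $G$-bundle with $a(Y)=k$ that satisfies \textup{(ii)} but not~\textup{(i)}.
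\end{itemize}
\end{theorem}

Parts (a) and (b) are proved in Section~\ref{sec:bundles}, where all horizontal subvarieties are classified as well. Part (a) extends~\cite[Proposition~4.4]{mp} and follows quickly from the binding group theorem. Part (c) is proved in Section~\ref{sec:counter}, using the next result.

\medskip

(2) We solve the inverse Galois problem.

\begin{theorem}\label{thmB}
Every algebraic group $G$ over $\C$ is a $\ccm$-Galois group. If $G$ is linear, or is defined over $\CC$, then the witnessing type can be taken of K\"ahler-type. In the latter case there is a K\"ahler-type principal meromorphic $G$-bundle $X\to Y$ with $a(X)=0$, and so satisfying~\textup{(i)}.
\end{theorem}

The proof is in Section~\ref{sec:inverse}. It reduces the problem to symplectic groups and connected commutative groups. For the former we use the hyperk\"ahler manifolds of Toma's appendix to~\cite{mp}, and find that the group left uncomputed in~\cite[\S5.3]{mp} is $\PSp_{2n}$. For commutative groups over $\CC$ we use flat bundles on tori, as Campana's appendix does for simple abelian varieties. The main difficulty is with commutative groups that vary in moduli, since the torsors must be compactified across the degenerate members of the family. We overcome it by twisting over a family of tori that is in general not K\"ahler. Such families go back to Blanchard~\cite{blanchard} and Sommese~\cite{sommese}, and the twist is of the kind Kodaira~\cite{kodaira} introduced for elliptic surfaces.

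\medskip

(3) We show that non-K\"ahler spaces cannot be avoided in Theorem~\ref{thmB}.

\begin{theorem}\label{thmC}
Let $A$ be a $g$-dimensional abelian variety over $\C$ that cannot be defined over a field of transcendence degree at most $\binom g2+1$ over $\CC$. Then $A$ is not the binding group of any type of K\"ahler-type. This applies to the generic principally polarised abelian variety of each dimension $g\geq2$.
\end{theorem}

This is proved in Section~\ref{sec:kaehler}. We do not obtain a full classification of the groups that have K\"ahler-type witnesses.

\section{Preliminaries}

\noindent
We use the terminology of~\cite{mp}, with the numbering of its August 2025 version, and work in a saturated model $\M$ of $\ccm$. Varieties over $\C$ are identified with their $\C$-points, and \emph{complex} means defined over $\CC$. Groups act on the right unless we say otherwise.

Recall that $\C$ is a pure stably embedded field. So, for a small set $B$ and $K=\dcl(B)\cap\C$, the $B$-definable subsets of $\C^n$ are $K$-definable in the field. A $B$-definable set fixed pointwise by $\aut_{B\C}(\M)$ is in $B$-definable bijection with such a subset. Tuples with the same type over $B\C$ are conjugate under $\aut_{B\C}(\M)$. If $b$ is generic in $Y$ then $\dcl(b)\cap\C=\CC(Y)$. Complex dimension is additive, is definable in families, and witnesses forking; see~\cite{ps}. The class of K\"ahler-type spaces is closed under products, subspaces and meromorphic images.

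\subsection{Algebraic groups}

\begin{fact}\label{fact}
Let $G$ be an algebraic group over $\C$.
\begin{itemize}
\item[(a)] \textup{(Chevalley, Rosenlicht; see \cite{brion-structure})} There is a largest connected linear subgroup $G_\aff$, and a smallest normal subgroup $G_\ant$ with linear quotient. The group $G^0/G_\aff$ is an abelian variety. The group $G_\ant$ is connected, central in $G^0$, and has no nontrivial linear quotient. Moreover $G^0=G_\ant G_\aff$.
\item[(b)] \cite{brion-finite} If $G$ is complex then $G=G^0F$ for a finite complex subgroup $F$.
\item[(c)] If $G$ is complex then every finite or connected reductive subgroup of $G$ is conjugate to a complex subgroup.
\item[(d)] \cite{bt} If $G$ is connected reductive then each nontrivial connected unipotent subgroup $N$ determines a proper parabolic subgroup $P(N)$, compatibly with automorphisms of $G$ and of the field.
\end{itemize}
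\end{fact}

Part (c) holds because such a subgroup is isomorphic to a complex group $R$, and the conjugation orbits in the complex scheme $\operatorname{Hom}(R,G)$ are open~\cite[Theorem~2]{brion-rigid}.

\subsection{Types that carry a group}
A $B$-definable torsor $P$ for $G$ is \emph{full} if its elements all have the same type over $B\C$. That type is then fundamental $\C$-internal and weakly $\C$-orthogonal, and its binding group acts uniquely transitively on $P$, commuting with $G$. So $G$ is the dual binding group, and is a $\ccm$-Galois group. We will obtain full torsors from a stronger property, which behaves better under products.

\begin{definition}
Let $K\subseteq\C$ be finitely generated over $\CC$, and let $G$ be an algebraic group over $K$. A stationary type $q\in S(K)$ \emph{carries} $G$ if $q$ is orthogonal to $\C$ and $G$ acts freely on $q(\M)$ by a relatively $K$-definable action.
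\end{definition}

Such a $q$ implies a complete type over $K\C$. Enlarging $K$ therefore does not change its set of realisations.

\begin{lemma}\label{carry}
\begin{itemize}
\item[(a)] Suppose $G$ acts freely and $K$-definably on a $K$-definable set $D$, and $q\in S(K)$ is the only type in $D$ of dimension $\dim D$. If $q$ is stationary and orthogonal to $\C$, then $q$ carries $G$.
\item[(b)] If $q$ carries $G$ then $G$ has a full torsor, of K\"ahler-type if $q$ is.
\end{itemize}
\end{lemma}

\begin{proof}
(a). For $a\models q$ and $g\in G$ we have $\dim(ag/Kg)=\dim(a/Kg)=\dim D$. So $ag\models q$.

(b). Let $a\models q$ and let $e\in\dcl(Ka)$ be a code for $aG$. Given $g\in G$, some $\sigma\in\aut_{K\C}(\M)$ takes $a$ to $ag$. It preserves $aG$ and so fixes $e$. Hence $aG$ is full over $Ke$. The loci involved are meromorphic images of the locus of $a$ together with generators of $K$.
\end{proof}

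\begin{lemma}\label{spread}
Suppose the generic type $q$ of an irreducible compact complex space $\overline Q$ carries the complex group $G$. Let $W$ be an irreducible quasi-projective complex $G$-variety. Then some dense Zariski open $X\subseteq\overline Q\times W$, with the diagonal action, is a principal meromorphic $G$-bundle $X\to Y$. Moreover $\CC(X)=\CC(W)$ and $\CC(Y)=\CC(W)^G$.
\end{lemma}

\begin{proof}
By compactness, every $0$-definable set containing $q(\M)$ contains a smaller such set $D$ on which the given formula defines a free action. The action is holomorphic on a dense Zariski open $O\subseteq\overline Q\times G$. For $a\models q$ the dense open set $O_a\subseteq G$ is defined over $\dcl(a)\cap\C=\CC$, so it is a fixed complex open set $O_0$. Choose a smooth Zariski open $Q_0$ with $Q_0\times O_0\subseteq O$, then $D\subseteq Q_0$ as above, and then a nonempty Zariski open $Q_1\subseteq D$.

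Given $g_0\in G(\CC)$, pick a complex point $h\in O_0\cap g_0O_0^{-1}$. The identity $xg=(xh)(h^{-1}g)$ shows that the action is holomorphic near $Q_1\times\{g_0\}$. Each $g_0$ thus maps $Q_1$ biholomorphically onto an open subset of $Q_0$. So $Q:=Q_1G$ is open and definable, hence Zariski open, and $G$ acts on it freely and holomorphically.

By elimination of imaginaries, the $G$-orbits in $Q\times W$ are the fibres of a definable map $f$. This map is holomorphic on a dense Zariski open set, and so on the union of the translates of that set. Take for $Y$ a Zariski open subset of the image of this union, and let $X=f^{-1}(Y)$.

If $(a,w)$ is generic in $X$ then $\dcl(aw)\cap\C=\CC(w)$ by orthogonality. So $\CC(X)=\CC(W)$. A function on $X$ descends to $Y$ exactly when it is $G$-invariant.
\end{proof}

\section{Principal bundles over an arbitrary base}\label{sec:bundles}

\noindent
In this section $G$ is complex. We first translate (i) and (ii) into properties of an algebraic homogeneous space.

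\begin{definition}
Let $\CC\subseteq K\subseteq\C$ and let $Z$ be a variety over $K$ with a transitive $G$-action over $K$. We say $Z$ is \emph{induced} if there is an equivariant morphism $Z\to H\backslash G$ over $K$, for some proper complex subgroup $H$.
\end{definition}

\begin{proposition}\label{quotient}
Let $f:X\to Y$ be a principal meromorphic $G$-bundle and $K=\CC(Y)$. There is a variety $Z$ over $K$ with a transitive $G$-action such that:
\begin{itemize}
\item[(a)] the irreducible horizontal subsets of $X$ are in codimension-preserving bijection with the $K$-irreducible closed subvarieties of $Z$;
\item[(b)] $Z$ is $K$-irreducible and $K(Z)=\CC(X)$;
\item[(c)] $f$ satisfies \textup{(ii)} if and only if $Z$ is not induced.
\end{itemize}
\end{proposition}

\begin{proof}
Let $b\in Y(\M)$ be generic and $\G$ the binding group of $X_b$. It commutes with $G$, and its orbits are the complete types over $b\C$ in $X_b$. The set of orbits is $b$-definable and fixed pointwise by $\aut_{b\C}(\M)$. So it is identified with a $K$-definable set $Z$ in the field $\C$, on which $G$ acts transitively. By Weil's theorem we may take $Z$ to be a homogeneous variety over $K$. Let $\pi:X_b\to Z$ be the quotient map. It is $b$-definable and equivariant.

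(a). Irreducible horizontal subsets correspond to complete types over $b$ in $X_b$. Consider the surjection $\tp(a/b)\mapsto\tp(\pi a/K)$. If $\pi a$ and $\pi a'$ have the same type over $K$, then they have the same type over $b$. After applying an automorphism over $b$ they are equal, and then $\tp(a/b)=\tp(a'/b)$. So the map is bijective. Each fibre of $\pi$ is a complete type of dimension $\dim G-\dim Z$, so
$$\dim G-\dim(a/b)=\dim Z-\dim(\pi a/K).$$

(b). As $X$ is irreducible, (a) shows that $Z$ has a unique $K$-component of top dimension. Being homogeneous, it has no others. Let $a$ be generic in $X_b$. Any $b$-definable function $X_b\to\C$ is constant on the fibres of $\pi$. Hence $\CC(X)=\dcl(a)\cap\C=K(\pi a)$.

(c). For the same reason, equivariant $K$-morphisms $Z\to H\backslash G$ correspond to $b$-definable equivariant maps $X_b\to H\backslash G$. Taking the fibre over the base point, these correspond to $b$-definable $H$-orbits in $X_b$. The generic fibre of an $H$-sub-bundle is such an orbit. Conversely, every such orbit spreads out to a sub-bundle, by the proof of~\cite[Corollary~4.6]{mp}, which does not use $a(Y)=0$ for this step. (The total space is irreducible if $H$ is chosen minimal, since the components over $b$ of an $H$-orbit are orbits of finite index subgroups.)
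\end{proof}

By (a) and (b), condition (i) says that $\dim Z=a(X)-a(Y)$ is zero. This proves Theorem~\ref{thmA}(a). When $a(Y)=0$ the variety $Z$ has a complex point, so it is itself of the form $H\backslash G$. This recovers~\cite[Theorem~1.1]{mp}, which we will use in the following form.

\begin{corollary}\label{section}
If $a(Y)=0$ and $a(X)>0$, then for some proper complex subgroup $H$ the bundle $X/H\to Y$ has a definable holomorphic section over a dense Zariski open set.
\end{corollary}

Theorem~\ref{thmA}(b) follows from Proposition~\ref{quotient} and the next statement.

\begin{proposition}\label{induced}
If $G$ is multiplicity-free, then every positive-dimensional homogeneous $G$-variety $Z$ over $K$ is induced.
\end{proposition}

\begin{proof}
Write $J_z$ for the stabiliser of $z\in Z$, and $J$ for any one of these conjugate groups. We use the following observation.
\begin{itemize}
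\item[$(*)$] Suppose $z\mapsto T_z$ assigns algebraic subgroups of $G$ to the points of $Z$, satisfies $T_{zg}=g^{-1}T_zg$, and commutes with $\aut(\C/K)$. If some $T_z$ is a complex subgroup $T$ that is not normal, then $Z$ is induced.
\end{itemize}
Indeed, $z\mapsto\{g:T_z=g^{-1}Tg\}$ is an equivariant and $\aut(\C/K)$-invariant map to $N_G(T)\backslash G$.

Quotients of $G$ by complex normal subgroups $N$ are multiplicity-free, and $Z$ is induced if $Z/N$ is. So we may divide by an $N$ of largest dimension such that $\dim Z/N>0$, and assume:
\begin{itemize}
\item[$(\dagger)$] $J^0\neq G^0$, but $J^0N^0=G^0$ for every positive-dimensional complex normal subgroup $N$ of $G$.
\end{itemize}

\begin{claim}
Either $Z$ is induced, or $J^0$ is conjugate to a complex subgroup.
\end{claim}

\begin{claimproof}
Suppose first that $G$ is not linear. If $G_\aff\neq1$ then $J^0G_\aff=G^0$, and so $J_\ant G_\aff=G^0$. Since $J_\ant\leq G_\ant$, it follows that $G_\ant/J_\ant$ is linear, hence trivial. Thus $G_\ant\leq J$, contradicting $(\dagger)$. So $G^0$ is an abelian variety, and all its connected subgroups are complex.

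Suppose next that $G$ is linear with unipotent radical $U\neq1$. Then $J^0U=G^0$. If $[U,U]\neq1$ then $(\dagger)$ gives $U=(J^0\cap U)[U,U]$. By nilpotence $U\leq J^0$, contradicting $(\dagger)$. So $U$ is a vector group. The subspace $J\cap U$ is normalised by $J^0U=G^0$. As $U$ is multiplicity-free, $J\cap U$ is a sum of some of its irreducible summands, and is therefore complex. A Levi subgroup of $J^0$ is a Levi subgroup of $G^0$, so is $G^0$-conjugate to a complex one. Hence so is $J^0$.

Suppose finally that $G^0$ is reductive. If $J^0$ is reductive, use Fact~\ref{fact}(c). If not, let $T_z$ be the parabolic subgroup that Fact~\ref{fact}(d) attaches to the unipotent radical of $J_z^0$. It is conjugate to a complex subgroup and is not normal, so $(*)$ applies.
\end{claimproof}

By $(*)$ with $T_z=J_z^0$, we may now assume that $J^0$ is complex and normal. It is then trivial by $(\dagger)$. By Fact~\ref{fact}(c) and $(*)$ with $T_z=J_z$, we may assume that the finite group $J$ is complex and normal. Dividing by it, we may assume that $Z$ is a torsor. Now $(\dagger)$ says that $G^0$ has no proper nontrivial connected complex subgroup normal in $G$. So $G^0$ is semisimple or commutative. Let $D=\aut_G(Z)^0$. This is a $K$-form of $G^0$ acting on the left, with $Dz=zG^0$.

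If $G^0$ is semisimple, choose a maximal torus $T'$ of $D$ defined over $K$. Then $T_z:=\{g:zg\in T'z\}$ is a maximal torus of $G$, and $(*)$ applies.

If $G^0$ is commutative, write $G=G^0F$ as in Fact~\ref{fact}(b). Then $Z/F$ is a torsor for $D'=D/D_0$, for some finite $D_0$. Choose a nonempty finite $K$-definable set $\{w_1,\dots,w_n\}\subseteq Z/F$. The equation $\sum_i(w-w_i)=0$ in the divisible group $D'$ defines, over $K$, an orbit of the $n$-torsion subgroup $D'[n]$. Let $O\subseteq Z$ be the preimage of this orbit, and let $m=n|D_0|$. For $z\in O$ we have
$$D[m]\,O=D[m]\,zF=z\,G^0[m]F.$$
This is a $K$-definable orbit of the finite complex group $H=G^0[m]F$. So $zg\mapsto Hg$ is a morphism $Z\to H\backslash G$ over $K$.
\end{proof}

For torsors under linear groups, stronger results than the last two paragraphs are known; see~\cite{cgr}.

\section{Every algebraic group is a $\ccm$-Galois group}\label{sec:inverse}

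\noindent
We show that every algebraic group is carried by some type.

\subsection{Closure properties}

\begin{lemma}\label{closure}
The class of groups carried by some type is closed under algebraic subgroups, quotients, finite products, and wreath products $G\wr F=G^F\rtimes F$ with $F$ finite. The constructions preserve being of K\"ahler-type. They also preserve being over $\CC$, provided the subgroups involved are complex.
\end{lemma}

\begin{proof}
Enlarge $K$ so that all the groups are defined over it, and let $q$ carry $G$. Then $q$ carries every subgroup of $G$. If $N$ is normal, $a\models q$, and $e$ is a code for $aN$, then $e\in\dcl(Ka)$. So $\tp(e/K)$ is stationary and orthogonal to $\C$, and it carries $G/N$.

Suppose $q_i$ carries $G_i$ for $i=1,2$. Then $q_1\otimes q_2$ is stationary and orthogonal to $\C$. Let $(a_1,a_2)$ realise it, and let $g_i\in G_i$. The $a_i$ are independent over $Kg_1g_2$, hence so are the $a_ig_i$. As $a_ig_i\models q_i$ is independent of $\C$ over $K$, the pair $(a_1g_1,a_2g_2)$ realises $q_1\otimes q_2$. So this type carries $G_1\times G_2$.

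For wreath products we may assume that $q$ is nonalgebraic, by multiplying it with the generic type of a torus of algebraic dimension zero. The group $G^F$ acts freely on the realisations $(a_i)_{i\in F}$ of $q^{\otimes F}$, and $F$ acts by permuting coordinates. If an element of $G\wr F$ outside $G^F$ had a fixed point, we would have $a_i\in a_jG$ for some $i\neq j$. This is impossible, as $a_i$ is independent of $a_j\C$ over $K$.

All the loci that arise are images of subspaces of products of the given loci and projective varieties. This gives the K\"ahler-type statement.
\end{proof}

\subsection{Symplectic groups}

\begin{proposition}\label{symplectic}
For each $n\geq1$, the group $\Sp_{2n}$ is carried by a type over $\CC$ of K\"ahler-type.
\end{proposition}

\begin{proof}
By Toma's~\cite[Proposition~B.1(c)]{mp} there is an irreducible compact hyperk\"ahler manifold $Y$ of dimension $2n$ with trivial Picard group. It has no divisors, so $a(Y)=0$. Let $X\subseteq T_Y^{\oplus2n}$ be the bundle of frames that are symplectic for the holomorphic symplectic form. It is a principal meromorphic $G$-bundle for $G=\Sp_{2n}$, with a K\"ahler-type compactification in $\PP(T_Y^{\oplus2n}\oplus\O_Y)$. By Lemma~\ref{carry}(a), it suffices to show that $a(X)=0$.

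If not, take $H$ as in Corollary~\ref{section}. By Chevalley's theorem, $H$ is the stabiliser of a line $\ell$ in a representation $V$ of $G$. Let $\mathcal V=X\times^GV$. The section of $X/H$ is a meromorphic section of the bundle of lines in $\mathcal V$. It therefore defines a reflexive rank one subsheaf of $\mathcal V$. This subsheaf is invertible, hence trivial, and so is generated by a holomorphic section $s$ of $\mathcal V$.

Now $V$ is a direct summand of a sum of tensor powers of the standard representation, so $s$ is a sum of holomorphic tensor fields. By the Bochner principle these are parallel for a Ricci-flat K\"ahler metric on $Y$; see~\cite{beauville}. So $s(y)$ is fixed by the holonomy group. That group is the compact symplectic group, which is Zariski dense in $\Sp(T_yY)$. Hence $G$ preserves $\ell$, contradicting $H\neq G$.
\end{proof}

\begin{remark}
The generic fibre of $X\to Y$ is thus a full $\Sp_{2n}$-torsor. The generic fibre of $\PP(T_Y)\to Y$ is its twist of $\PP^{2n-1}$, and so has binding group $\PSp_{2n}$. This is the computation asked for at the end of~\cite[\S5.3]{mp}.
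\end{remark}

\subsection{Commutative groups}
We begin with a single complex group over a single torus.

\begin{lemma}\label{flat}
Let $T=E/\Lambda$ be a complex torus without divisors, $G$ a connected commutative complex algebraic group, and $\mu:E\to\Lie G$ a surjective conjugate-linear map. For $t\in\CC$ let
$$P_t=(E\times G)/\{(\lambda,\exp(t\mu\lambda)):\lambda\in\Lambda\}.$$
For all but countably many $t$, there is no proper algebraic subgroup $H$ such that $P_t/H\to T$ has a holomorphic section over a dense Zariski open set.
\end{lemma}

\begin{proof}
Write $\mathfrak g=\Lie G$ and $\Gamma=\ker(\exp)\subseteq\mathfrak g$. Suppose there is such a section for $H$, and let $\mathfrak h=\Lie H$. The section is a holomorphic map $\sigma:E\setminus\Delta\to G/H$ with $\sigma(y+\lambda)=\exp(t\mu\lambda)\sigma(y)$, where $\Delta$ is analytic of codimension at least two. As $E\setminus\Delta$ is simply connected, $\sigma$ lifts to a map $\tilde\sigma$ into $\mathfrak g/\mathfrak h$. This extends holomorphically to $E$. For each $\lambda$,
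$$\tilde\sigma(y+\lambda)-\tilde\sigma(y)-t\mu\lambda$$
lies in the discrete group $\exp^{-1}(H)/\mathfrak h$, so is independent of $y$. Hence $d\tilde\sigma$ is periodic, and equals a constant complex-linear map $\ell$.

Since $H/H^0$ is finite, $\exp^{-1}(H)\subseteq\mathbb Q\Gamma+\mathfrak h$. So there is a homomorphism $\phi:\Lambda\to\mathbb Q\Gamma$ with $\phi\equiv\ell-t\mu$ modulo $\mathfrak h$. Extend $\phi$ real-linearly to $E$, and let $\phi''$ be its conjugate-linear part. Then $t\mu+\phi''$ takes values in $\mathfrak h$, so it is not surjective.

There are only countably many homomorphisms $\phi:\Lambda\to\mathbb Q\Gamma$. For each of them, $t\mu+\phi''$ is surjective for all but finitely many $t$, because $\mu$ is surjective.
\end{proof}

\begin{lemma}\label{dense}
Let $X\to S$ be a surjective holomorphic map of compact connected manifolds, with connected fibres. Suppose $X_s$ is smooth with $a(X_s)=0$ for a Zariski dense set of $s$. Then the generic type of the generic fibre is orthogonal to $\C$.
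\end{lemma}

\begin{proof}
Let $s$ be generic and suppose otherwise. Then there are parameters $c$, a point $a\in X_s$ generic over $sc$, and an $sc$-definable function $\phi_c:X_s\to\C$ with $\phi_c(a)\notin\acl(sc)$. Every fibre of $\phi_c$ then has dimension less than $\dim X_s$. The existence of $c$ with this last property is a first order condition on $s$. So it holds on a dense Zariski open subset of $S$, and in particular at a standard point $s$ with $X_s$ smooth and $a(X_s)=0$. There $\phi_c$ agrees generically with a nonconstant meromorphic function, a contradiction.
\end{proof}

\begin{proposition}\label{commutative}
Every connected commutative algebraic group $G$ over $\C$ is carried by some type. If $G$ is complex, the type can be taken over $\CC$ and of K\"ahler-type.
\end{proposition}

\begin{proof}
We may assume $d=\dim G\geq1$. Choose a field of definition $K=\CC(S)$, with $S$ smooth and projective, over which $G_\aff$ is a product of $r$ copies of $\mathbb G_a$ and $\mathbb G_m$. If $G$ is complex, take $S$ to be a point. Following Serre~\cite{serre}, let $\overline G=G\times^{G_\aff}(\PP^1)^r$. This is a smooth projective equivariant compactification of $G$.

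\smallskip\noindent
\emph{Step 1: a vector bundle acting on a compact model.}
Let $\rho:M\to S$ be a morphism of smooth projective varieties with generic fibre $\overline G$. Over a dense Zariski open $S^\circ$, the map $\rho$ is smooth, and $G$ spreads out to a family of connected groups $G_s$, open in $M_s$ and acting on it. A basis of $\Lie G$ gives commuting rational vector fields $\xi_1,\dots,\xi_d$ on $M$, tangent to the fibres of $\rho$. After shrinking $S^\circ$, they are regular over $S^\circ$ and give a basis of each $\Lie G_s$.

Choose an effective very ample divisor $D$ containing $S\setminus S^\circ$, so large that $\rho^*D$ bounds the poles of all the $\xi_i$. Replace $S^\circ$ by $S\setminus D$, and let $V=\O_S(-D)^{\oplus d}$. (If $S$ is a point, $V=\Lie G$.) A local section $(v_i)$ of $V$ gives a holomorphic vertical vector field $\sum v_i\xi_i$, which is complete because $\rho$ is proper. The time-one flows define a holomorphic action
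$$V\times_SM\to M,\qquad(v,m)\mapsto\exp(v)m,$$
over \emph{all} of $S$. For $s\in S^\circ$ we have $V_s=\Lie G_s$, acting through the exponential map of $G_s$.

\smallskip\noindent
\emph{Step 2: a family of tori with a $V$-torsor.}
As $V^*$ is globally generated, $V$ is a sub-bundle of a trivial bundle $S\times\CC^n$, with $n\geq2$. Let $\langle\,,\rangle$ be the standard Hermitian form on $\CC^n$, linear in the first variable. For fixed $\lambda\in\CC^n$, restricting $\langle\cdot,\lambda\rangle$ to $V$ gives a holomorphic section $\lambda^\flat$ of $V^*$. Consider the rank $n$ bundle and its holomorphic sections
$$E=(\CC^n/V)\oplus V^*,\qquad\epsilon(\lambda)=(\lambda\bmod V,\ \lambda^\flat).$$
For each $s\in S$ the real-linear map $\epsilon_s:\CC^n\to E_s$ is injective, as $V_s\cap V_s^\perp=0$. So it is bijective. Hence for any lattice $\Lambda\subseteq\CC^n$ the quotient $Y=E/\epsilon(\Lambda)$ is a compact complex manifold, fibred in complex tori $Y_s$ over $S$.

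Fix a countable Zariski dense set $\Sigma\subseteq S^\circ$. As $\Lambda$ varies, $\epsilon_s(\Lambda)$ runs through all lattices in $E_s$. Since $n\geq2$, those giving a torus with nonzero N\'eron--Severi group form a meagre set. So we can choose $\Lambda$ such that $Y_s$ has no divisors for any $s\in\Sigma$.

Let $\lambda\in\Lambda$ act on the bundle $\CC^n\oplus V^*$ by adding $(\lambda,\lambda^\flat)$, and let $\mathcal T$ be the quotient. The projection $\CC^n\oplus V^*\to E$ is $\Lambda$-equivariant with kernel $V$. So $\mathcal T\to Y$ is a holomorphic torsor for the pullback of $V$.

\smallskip\noindent
\emph{Step 3: the twist.}
For $t\in\CC$, let $X$ be the quotient of $\mathcal T\times_SM$ by the relation
$$(\tau+v,m)\sim(\tau,\exp(tv)m),\qquad v\in V.$$
Locally over $Y$ it is isomorphic to $Y\times_SM$, so it is a compact connected complex manifold. The union of the $G_s$ for $s\in S^\circ$ is a $V$-stable Zariski open subset of $M$. It defines a Zariski open set $X^\circ\subseteq X$.

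By commutativity, the closure in $M\times_SM\times_SM$ of the graph $\{(m,mg,g)\}$ of the action is invariant under $V$ acting on the first two factors. These closures therefore glue to a closed analytic subset of $X\times_YX\times_SM$. Thus $G_s$ acts freely on $X^\circ_s$, definably and uniformly in $s\in S^\circ$, and $X^\circ_s\to Y_s$ is a principal meromorphic $G_s$-bundle.

We identify this bundle. Let $p:\CC^n\to V_s$ be the orthogonal projection. The splitting $\CC^n=V_s^\perp\oplus V_s$ identifies $\CC^n\oplus V_s^*$ complex-linearly with $E_s\oplus V_s$, taking $(\lambda,\lambda^\flat)$ to $(\epsilon_s\lambda,p\lambda)$. So $X_s^\circ$ is the bundle $P_t$ of Lemma~\ref{flat}, for the map $\mu=p\circ\epsilon_s^{-1}$. Explicitly, $\mu(u,\phi)$ is the vector $v\in V_s$ with $\phi=\langle\cdot,v\rangle$. Hence $\mu$ is conjugate-linear and surjective, as that lemma requires.

Choose $t$ outside the countable exceptional sets for all $s\in\Sigma$. By Corollary~\ref{section}, $a(X_s)=0$ for all $s\in\Sigma$. By Lemma~\ref{dense}, the generic type $q\in S(K)$ of the generic fibre of $X\to S$ is orthogonal to $\C$. It is stationary, as the fibres over $S^\circ$ are connected manifolds. By Lemma~\ref{carry}(a), it carries $G$.

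Finally, if $S$ is a point then $X=(E\times\overline G)/\Lambda$ is a fibre product of $r$ bundles with fibre $\PP^1$ over the compact complex torus $(E\times G/G_\aff)/\Lambda$. So it is K\"ahler.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thmB}]
A linear group over $\C$ embeds in some $\GL_n\leq\Sp_{2n}$. By Proposition~\ref{symplectic} and Lemma~\ref{closure}, it is carried by a type of K\"ahler-type.

For general $G$, Fact~\ref{fact}(a) shows that $G^0$ is a quotient of $G_\ant\times G_\aff$. So $G^0$ is carried by a type, by Proposition~\ref{commutative} and Lemma~\ref{closure}. Let $F=G/G^0$, with coset representatives $(t_i)_{i\in F}$. The Kaloujnine--Krasner map
$$g\mapsto\big((t_i\,g\,t_{i\bar g}^{-1})_{i\in F},\ \bar g\big)$$
embeds $G$ as an algebraic subgroup of $G^0\wr F$. So $G$ is carried by a type. Now apply Lemma~\ref{carry}(b).

If $G$ is complex, all the types used are over $\CC$ and of K\"ahler-type. Lemma~\ref{spread}, with $W$ a point, then gives the required bundle.
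\end{proof}

\begin{remark}
The problem in~\cite{jjp} concerns stationary types, and these can be arranged even when $G$ is disconnected. The group $G\leq G^0\wr F$ acts faithfully on the irreducible variety $W=(G^0\times\mathbb A^1)^F$. Let $P$ be a full $G$-torsor. The generic type of the twist $P\times^GW$ is stationary and $\C$-internal. The binding group of $P$ acts faithfully on its realisations, and so is its binding group.
\end{remark}

\begin{remark}
Together with~\cite[Theorem~7.2]{mp}, Theorem~\ref{thmB} shows that every infinite complex algebraic group has a nontrivial definable torsor over some $\acl$-closed set in the theory $\operatorname{DCCM}$.
\end{remark}

\section{Where the sub-bundle criterion fails}\label{sec:counter}

\noindent
We now prove Theorem~\ref{thmA}(c). The construction is algebraic, and Theorem~\ref{thmB} converts it into a bundle.

\begin{lemma}\label{variety}
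Suppose the complex group $G$ is not multiplicity-free, and $k\geq1$. There is an irreducible quasi-projective complex $G$-variety $W$ such that $\CC(W)^G$ has transcendence degree $k$, $\dim W>k$, and there is no equivariant rational map $W\dashrightarrow H\backslash G$ with $H\neq G$.
\end{lemma}

\begin{proof}
If such a map exists then $H$ contains the kernel of the action. So we may divide $G$ by $G_\ant$, and then by the commutator subgroup of the unipotent radical. By the Levi--Mostow decomposition we then have $G=\vv\rtimes R$, with $R^0$ reductive and $\vv$ a representation that is not multiplicity-free for $R^0$. Let $F=R/R^0$.

Let $\Theta$ be the set of $R^0$-submodules $\ww\subseteq\vv$ such that $\vv/\ww$ consists of one copy of each irreducible that occurs more than once in $\vv$. This is a product of projective spaces, on which $R$ acts through $F$. Its members are proper submodules, and two general members $\ww',\ww''$ span $\vv$.

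Let $\mathbb A^N$ be the sum of $k$ copies of the regular representation of $F$, and let $\Theta'\subseteq\Theta\times\mathbb A^N$ be the open set where $F$ acts freely. Choose points of $\Theta'$ above $\ww'$ and $\ww''$. Cut $\Theta'/F$ down to dimension $k$ by general hypersurfaces of large degree through the images of these two points. By Bertini's theorem~\cite[Th\'eor\`eme~6.3]{jouanolou}, the preimage $C\subseteq\Theta'$ is irreducible. Thus $C$ has dimension $k$, has a free $F$-action, and has an equivariant map $c\mapsto\ww_c$ to $\Theta$ with $\sum_c\ww_c=\vv$.

Let $W\to C$ be the vector bundle with fibres $\vv/\ww_c$. The group $R$ acts on it naturally, and $\vv$ acts by translations. The $G$-orbits are the preimages of the $F$-orbits in $C$. So $\CC(W)^G=\CC(C)^F$, and $\dim W>k$. The stabiliser of $(c,0)$ is $\ww_c\rtimes R^0$.

Suppose $W\dashrightarrow H\backslash G$ is equivariant. Its domain is $G$-stable, so is the preimage of a dense open $C'\subseteq C$. For each $c\in C'$, the group $H$ contains a conjugate of $\ww_c\rtimes R^0$. In particular $H\cap\vv$ is an $R^0$-submodule. It therefore has finitely many $G$-conjugates, and each $\ww_c$ with $c\in C'$ lies in one of them. As $C$ is irreducible, a single conjugate contains every $\ww_c$. Hence $\vv\leq H$, and so $G^0\leq H$. Now $H\backslash G$ is finite and is dominated by the irreducible variety $W$. So $H=G$.
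\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(c)]
By the proof of Theorem~\ref{thmB}, $G$ is carried by the generic type of a K\"ahler-type space. Apply Lemma~\ref{spread} with the variety $W$ of Lemma~\ref{variety}. We get a K\"ahler-type bundle $X\to Y$ with $a(Y)=k$ and $a(X)=\dim W>k$. It fails (i) by Theorem~\ref{thmA}(a).

An $H$-sub-bundle would give an equivariant definable meromorphic map from $X$ to $H\backslash G$. As $\CC(X)=\CC(W)$, this would come from an equivariant rational map on $W$, forcing $H=G$. So (ii) holds.
\end{proof}

\section{An obstruction in the K\"ahler case}\label{sec:kaehler}

\noindent
We will show that an abelian fibration with many moduli has no holomorphic $2$-forms other than those of its base. The local computation is related to the cubic condition of Donagi and Markman~\cite{dm}. We then apply a relative version of Kodaira's criterion.

\begin{fact}[Claudon--H\"oring {\cite[Theorem~1.1]{ch}}]\label{projective}
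Let $f:X\to Y$ be a surjective holomorphic map of compact K\"ahler manifolds, with connected fibres. If $f^*:H^0(Y,\Omega_Y^2)\to H^0(X,\Omega_X^2)$ is an isomorphism, then $f$ is projective.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose $A$ is the binding group of a type of K\"ahler-type. By~\cite[Proposition~2.8 and Corollary~5.2]{mp}, we may assume that there is a full $A$-torsor $P$ over a finite tuple $b$, with $A$ defined over $\dcl(b)\cap\C$. The type of $P$ is still of K\"ahler-type, since that reduction only takes tuples of realisations and adds parameters from $\C$. It is stationary because $A$ is connected. So $P$ is the set of generic points of the generic fibre of a holomorphic map $f:X\to Y$ of compact K\"ahler manifolds, with connected fibres.

Over a dense Zariski open subset of $Y$, the map $f$ is a submersion and $A$ spreads out to a polarised family $A_y$. Take a small ball $B$ around a general point, and a section of $f$ over $B$ through a general point of $X$. Acting on this section gives a family of bimeromorphic maps $A_y\dashrightarrow X_y$. So $H^1(X_y,\CC)$ is identified with a fixed symplectic space $V$ of dimension $2g$. The subspace $F_y=H^0(X_y,\Omega^1)$ is Lagrangian, and $y\mapsto F_y$ is the period map of the family $A_y$. Also $H^0(X_y,\Omega^2)=\bigwedge^2F_y$.

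The generic rank $m$ of the period map is the transcendence degree of the moduli point of $A$. So by hypothesis $m>\binom g2+1$. We will use that the Lagrangian subspaces containing a given $r$-dimensional isotropic subspace form a variety of dimension $\binom{g-r+1}2$.

Let $\sigma$ be a holomorphic $2$-form on $X$. It is closed, as $X$ is compact K\"ahler.

\begin{claim}
Over $B$, the form $\sigma$ is pulled back from the base.
\end{claim}

\begin{claimproof}
The class of $\sigma|_{X_y}$ is a constant $\beta\in\bigwedge^2V$ that lies in every $\bigwedge^2F_y$. If $\beta\neq0$, then the least subspace $N$ with $\beta\in\bigwedge^2N$ is nonzero and lies in every $F_y$. This gives $m\leq\binom g2$, a contradiction. So $\sigma|_{X_y}=0$.

For $u\in T_yB$, the contraction of $\sigma$ with a lift of $u$ therefore restricts to a holomorphic $1$-form $\theta_y(u)$ on $X_y$ that does not depend on the lift. Thus $\theta$ is a $V$-valued $(1,0)$-form on $B$ with $\theta_y(T_yB)\subseteq F_y$. Its pairing with a locally constant $1$-cycle $\gamma$ is the fibre integral of $\sigma$ along $\gamma$, which is closed. Hence $\theta=dh$ for a holomorphic map $h:B\to V$.

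Suppose $h$ has generic rank $r\geq1$, and note that $r\leq g$. Near a general point, $h$ is a submersion onto an $r$-dimensional submanifold of $V$. Along a fibre of $h$, the image of $dh$ is then a fixed $r$-dimensional subspace, and it lies in $F_y$. The fibres have codimension $r$, so
$$m\leq r+\binom{g-r+1}2\leq1+\binom g2.$$
The second inequality holds because the middle term is nonincreasing for $1\leq r\leq g$. This contradiction shows that $\theta=0$.

So $\sigma$ is a section of $f^*\Omega_B^2$. It comes from $B$ because the fibres are compact and connected.
\end{claimproof}

Let $\omega$ be a K\"ahler form on $X$, scaled so that $\int_{X_y}\omega^g=1$. Then $\eta=f_*(\sigma\wedge\omega^g)$ is a closed $(2,0)$-current on $Y$, hence a holomorphic $2$-form. By the claim, $\sigma=f^*\eta$ over $B$, and so everywhere. Fact~\ref{projective} now shows that $f$ is projective.

It follows that $P$ embeds $b$-definably in the projectivisation of a $b$-definable $\C$-vector space; see~\cite[\S\S3.5--3.6]{mp}. The binding group of that vector space is linear by~\cite[Proposition~6.4]{mp}, and it maps definably onto the binding group of $P$. So $A$ is linear, which is absurd.

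For the last assertion, the generic principally polarised abelian variety has $\binom{g+1}2=\binom g2+g$ moduli. This exceeds $\binom g2+1$ when $g\geq2$.
\end{proof}

The restriction to $g\geq2$ is necessary. The generic fibre of a nonprojective, nonisotrivial elliptic K3 surface is a full torsor for an elliptic curve with transcendental $j$-invariant.

\begin{question}
Which abelian varieties over $\C$, not defined over $\CC$ and with at most $\binom g2+1$ moduli, are binding groups of types of K\"ahler-type?
\end{question}

\end{document}
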